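# An elementary proof that compact Ricci limit spaces have universal covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sormani and Wei proved that a Gromov–Hausdorff limit of closed $n$-manifolds $M_i$ with Ricci curvature bounded below and diameter bounded above has a universal cover, whose deck group is a quotient of $\pi_1(M_i)$ for large $i$. We give a short proof from Bochner's formula and the classical volume and Laplacian comparison theorems. It uses no structure theory of limit spaces. The same argument gives an explicit form of the Kapovitch–Wilking bound on the number of generators of the fundamental group.

## 1. Introduction

Manifolds and covering spaces are connected. A covering $\widetilde Y\to Y$ is *universal* if it factors through every covering of $Y$. Its deck group is denoted $\bar\pi_1(Y)$. We prove the main theorem of [SW1].

**Theorem 1 (Sormani–Wei).** *Let $M_i$ be closed Riemannian $n$-manifolds with $\operatorname{Ric}\ge (n-1)H$ and $\operatorname{diam}\le D$, converging to $Y$ in the Gromov–Hausdorff sense. Then $Y$ has a universal cover. Moreover, there is a surjective homomorphism $\pi_1(M_i)\to\bar\pi_1(Y)$ as soon as $d_{GH}(M_i,Y)$ is smaller than a positive constant depending only on $Y$.*

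No lower volume bound is assumed.

### Previous proofs

All the proofs I know rest on the structure theory of limit spaces.

* The original proof [SW1] uses the existence of regular points and of limit measures [CC2], and hence the Cheeger–Colding almost splitting theorem [CC1]. It excludes short loops at a regular point by the Abresch–Gromoll excess estimate [AG]. The noncompact case is treated in [SW2].
* Mondino and Wei [MW] give the most streamlined version of this argument and extend it to $\mathrm{RCD}^*(K,N)$ spaces. They use the excess estimate for those spaces and the Mondino–Naber regularity theory [MN].
* The strongest result is Wang's theorem that $Y$ is semi-locally simply connected, proved earlier without collapse by Pan and Wei [PW]. Wang's first proof [W1] uses a slice theorem resting on [CN]. His second [W2] takes the stabilization of covers from [MW] as an input.

### What is new

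The proof below needs no splitting theorem, excess estimate, tangent cones, limit measures or convergence of covering spaces. All the analysis takes place on one smooth manifold. Apart from elementary covering theory and Gromov–Hausdorff approximations, its only inputs are the textbook facts listed in Section 2.

The new step is Lemma 5, and the idea is as follows. Take functions on $M$ whose Hessians are small at the scale of some short essential loop. They are almost affine along geodesics that nearly trace the loop, and they nearly return to their initial values. So their derivatives along these geodesics are small. The distance from the base point, however, rises and falls at a definite rate. After smoothing, it is a new function whose gradient is far from all the old gradients. A bounded subset of $\mathbb R^n$ has room for only boundedly many separated vectors, so this cannot be repeated at too many scales.

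Lemma 5 also gives the following bound.

**Theorem 2.** *If $M^n$ is closed, $\operatorname{Ric}\ge-(n-1)$ and $\operatorname{diam}M\le D$, then $\pi_1(M)$ is generated by at most $\exp(a(n^2+nD))$ elements, where $a$ is an absolute constant.*

Kapovitch and Wilking [KW, Theorem 3] proved this with an unspecified bound $C(n,D)$. For complete manifolds with $\operatorname{Ric}\ge0$, Xu [X] obtained the bound $n^{n^{20n}}$ for every finitely generated subgroup. Both proofs use almost splitting.

Several ingredients are borrowed, though all are proved here. Controlling functions along most geodesics by integral Hessian bounds is a method of Cheeger and Colding, and Lemma 4 is a form of their segment inequality [CC1]. Descending through scales while moving to a point where a maximal function is small follows [KW]. Step 2 of Lemma 5 begins with a version of Sormani's halfway lemma [So]. Lemma 6 is a variant of constructions in [Tu, SW1], and the use of packing in Section 4 follows [SW1].

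## 2. Two estimates

By rescaling we may assume $\operatorname{Ric}\ge-(n-1)$. We write $|A|$ for volume, $\operatorname{avg}_A$ for the average over $A$, and $C$ for positive constants depending only on $n$. Balls are open. Let $\gamma_{xy}:[0,1]\to X$ be the minimizing geodesic from $x$ to $y$, which is unique for almost every $y$. Integrals $\int_\gamma h$ are taken with respect to arclength.

We use the following classical facts about a complete $n$-manifold $X$ with $\operatorname{Ric}\ge-(n-1)$; see [Pe, BGL].

**Volume comparison.** For $r\le R$,
$$|B(x,R)|\le (R/r)^n e^{nR}\,|B(x,r)|. \tag{1}$$
Hence a set of diameter at most $R$ whose points are at least $r$ apart has at most
$$Q(R,r):=(1+2R/r)^n e^{n(R+r)} \tag{2}$$
elements. Bishop's comparison of the volume element in polar coordinates gives, for Borel $h\ge 0$, $s\le1$ and $\frac13\le t\le1$,
$$\int_{B(x,s)}h(\gamma_{xy}(t))\,dy\le C\int_{B(x,s)}h. \tag{3}$$

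**Laplacian comparison.** The distance $d_x$ from $x$ satisfies $\Delta d_x\le(n-1)(1+1/d_x)$ away from $x$, in the sense of distributions.

**Bochner's inequality.** For smooth $v$,
$$\tfrac12\Delta|\nabla v|^2\ge|\nabla^2v|^2+\langle\nabla v,\nabla\Delta v\rangle-(n-1)|\nabla v|^2 .$$
By the maximum principle, the heat semigroup of a closed manifold therefore satisfies $|\nabla P_sf|\le e^{(n-1)s}\operatorname{Lip}f$.

In the rest of this section and in Section 3, $M$ is closed with $\operatorname{Ric}\ge-(n-1)$, $X$ is its universal cover, and $\Gamma$ is the deck group. We identify functions on $M$ with $\Gamma$-invariant functions on $X$. All balls are taken in $X$.

**Lemma 3 (smoothing).** *Let $f$ be invariant and $1$-Lipschitz, and let $0<\ell\le1$. There is a smooth invariant function $v$ with*
$$|v-f|\le \ell/100,\qquad|\nabla v|\le2,\qquad \operatorname{avg}_{B(x,4\ell)}|\nabla^2v|\le C/\ell\quad\text{for all }x\in X.$$

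*Proof.* On $M$, put
$$t=\Big(\frac{\ell}{500n}\Big)^2,\qquad v=\frac1t\int_t^{2t}P_sf\,ds.$$
Then $|\nabla v|\le e^{2nt}\le2$. For $m\in M$, Laplacian comparison shows that $\psi=(t+d_m^2)^{1/2}$ satisfies $\Delta\psi\le2n/\sqrt t$. Since $|f-f(m)|\le\psi$, for $s\le 2t$ we get
$$|P_sf(m)-f(m)|\le P_s\psi(m)\le\sqrt t+2ns/\sqrt t\le5n\sqrt t=\ell/100 .$$
Thus $|v-f|\le\ell/100$ and $|\Delta v|=|P_{2t}f-P_tf|/t\le C/\ell$.

On $X$, take a $1/\ell$-Lipschitz cutoff $0\le\chi\le1$ equal to $1$ on $B(x,4\ell)$ and to $0$ outside $B(x,5\ell)$. Multiply Bochner's inequality by $\chi^2$ and integrate by parts:
$$\begin{aligned}\int\chi^2|\nabla^2v|^2&\le\int\chi^2\big((\Delta v)^2+n|\nabla v|^2\big)+2\int\chi|\nabla\chi||\nabla v|\big(|\nabla^2v|+|\Delta v|\big)\\&\le\frac12\int\chi^2|\nabla^2v|^2+C\ell^{-2}|B(x,5\ell)|.\end{aligned}$$
The Hessian bound follows from (1) and Cauchy–Schwarz. ∎

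For a continuous function $h\ge0$ on $X$, define
$$\omega_h(x,r)=\sup_{0<s\le r}\ \operatorname{avg}_{y\in B(x,s)}\Big(s\,h(y)+\int_{\gamma_{xy}}h\Big).$$

**Lemma 4 (segment inequality).** *For $o\in X$ and $0<r\le R\le1$,*
$$\int_{B(o,R)}\omega_h(x,r)\,dx\le Cr\int_{B(o,2R)}h .$$

*Proof.* Set $h=0$ outside $B(o,2R)$, which does not change the left side. Fix $s\le r$ and put
$$I(t)=\int_X\operatorname{avg}_{y\in B(x,s)}h(\gamma_{xy}(t))\,dx .$$
Then $I(0)=\int h$. By (1), $|B(x,s)|$ and $|B(y,s)|$ are comparable when $d(x,y)<s$, so exchanging $x$ and $y$ gives $I(t)\le CI(1-t)$. By (3), $I(t)\le CI(1)$ for $t\ge\frac12$. Together these give $I(t)\le C\int h$ for all $t\in[0,1]$.

So, for fixed $s$, the average in the definition of $\omega_h$ has integral at most $Cs\int h$. By (1), the supremum over $s\le r$ is at most $C$ times the sum over $s=r,r/2,r/4,\dots$. Summing the geometric series proves the lemma. ∎

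## 3. Each short loop gives a new gradient

Call $\ell>0$ a *loop scale* at $x\in X$ if some $g\in\Gamma$ with $d(x,gx)=\ell$ is not a product of elements moving $x$ by less than $\ell$. These numbers are the lengths of Gromov's short generators.

Fix the constants
$$N=34^n,\qquad\sigma=\frac1{8N},\qquad\tau=\frac{\sigma}{2(400e)^n}.$$
For $x\in X$ and $0<r\le1$, say that $(x,r)$ is *$k$-good* if there are smooth invariant functions $u_1,\dots,u_k$, with $|\nabla u_a|\le2$ everywhere, such that
$$|\nabla u_a(x)-\nabla u_b(x)|\ge\tfrac14-k\sigma\quad\text{for }a\ne b, \tag{4}$$
$$\omega_h(x,r)\le\tau,\quad\text{where } h=\textstyle\sum_a|\nabla^2u_a|. \tag{5}$$
Every pair is $0$-good, and a $k$-good pair stays $k$-good when $r$ decreases.

**No pair is $N$-good.** Otherwise the $N$ balls of radius $\frac1{16}$ about the vectors $\nabla u_a(x)$ would be disjoint and contained in a ball of radius $\frac{33}{16}$ in $T_xX$. Comparing volumes would give $N\le33^n$.

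**Lemma 5.** *There is $\varepsilon=\varepsilon(n)\in(0,\frac14]$ with the following property. If $(x,r)$ is $k$-good and $\ell\le r/4$ is a loop scale at $x$, then $(x',4\varepsilon\ell)$ is $(k+1)$-good for some $x'\in B(x,2\ell)$.*

*Proof.* Let $u_1,\dots,u_k$, $h$ and $g$ be as in the definitions. Let $f=d(\cdot,\Gamma x)$, and let $u_{k+1}=v$ be its smoothing from Lemma 3. Let $E$ be the set of points of $B(x,2\ell)$ where the $k+1$ gradients are pairwise at least $\frac14-(k+1)\sigma$ apart. We show that $E$ is large and then choose $x'$ in it.

*Step 1: the old functions vary slowly around the loop.* The ball $B'=B(gx,\ell/100)$ lies in $B(x,2\ell)$ and has the same volume as $B(x,\ell/100)$. By (1) and (5),
$$\operatorname{avg}_{y\in B'}\int_{\gamma_{xy}}h\le(400e)^n\tau=\sigma/2 .$$
So $\int_{\gamma_{xy}}h\le\sigma$ for all $y$ in a set $A\subset B'$ with $|A|\ge\frac12|B'|$.

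Fix $y\in A$, and let $\gamma:[0,L]\to X$ be $\gamma_{xy}$ parametrized by arclength. Then $0.99\ell\le L\le1.01\ell$. For $a\le k$, invariance gives
$$|u_a(y)-u_a(x)|=|u_a(y)-u_a(gx)|\le0.02\ell.$$
By the mean value theorem, $|(u_a\circ\gamma)'|\le\frac18$ somewhere. Along $\gamma$, both $(u_a\circ\gamma)'$ and $|\nabla u_a-\nabla u_b|$ vary by at most $\int_\gamma h\le\sigma\le\frac18$. Hence, on all of $\gamma$,
$$|(u_a\circ\gamma)'|\le\tfrac14\quad(a\le k),\qquad|\nabla u_a-\nabla u_b|\ge\tfrac14-(k+1)\sigma\quad(a<b\le k). \tag{6}$$

*Step 2: the new function varies quickly.* There is $s_0$ with $f(\gamma(s_0))\ge\ell/2$. Otherwise the balls of radius $\ell/2$ about the points of $\Gamma x$ would cover $\gamma$. Since $y\in B(gx,\ell/2)$, connectedness would give a chain $1=g_0,g_1,\dots,g_q=g$ with $d(g_{j-1}x,g_jx)<\ell$. Then $g$ would be the product of the elements $g_{j-1}^{-1}g_j$, each moving $x$ by less than $\ell$, contrary to its choice.

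Since $f(\gamma(s))\le s$, we have $s_0\ge\ell/2$. So $[s_0,L]$ has length at most $0.51\ell$. On this interval $v\circ\gamma$ falls from at least $0.49\ell$ to at most $0.02\ell$. Let $T\subset[s_0,L]$ be the set where $(v\circ\gamma)'\le-\frac12$. As $|\nabla v|\le2$,
$$0.47\ell\le2|T|+\tfrac12(0.51\ell),\qquad\text{so}\qquad |T|\ge L/10 .$$
At points of $\gamma(T)$, (6) gives $|\nabla v-\nabla u_a|\ge|(v\circ\gamma)'-(u_a\circ\gamma)'|\ge\frac14$ for all $a\le k$. Together with the second part of (6), this shows $\gamma(T)\subset E$.

Since $T\subset[L/3,L]$, integrating over $y\in A$ and using (3) gives
$$\frac{|A|}{10}\le\int_{1/3}^1\int_{B(x,2\ell)}\mathbf 1_E(\gamma_{xy}(t))\,dy\,dt\le C|E| .$$
By (1), it follows that $|B(x,4\ell)|\le C|E|$.

*Step 3: the new point.* Put $h'=h+|\nabla^2v|$. By (5) and Lemma 3, $\operatorname{avg}_{B(x,4\ell)}h'\le C/\ell$. For $\varepsilon\le\frac14$, Lemma 4 now gives
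$$\operatorname{avg}_E\ \omega_{h'}(\cdot,4\varepsilon\ell)\le\frac{C\varepsilon\ell}{|E|}\int_{B(x,4\ell)}h'\le C_1\varepsilon,$$
where $C_1$ depends only on $n$. Take $\varepsilon=\min\{\frac14,\tau/C_1\}$. Then some $x'\in E$ satisfies $\omega_{h'}(x',4\varepsilon\ell)\le\tau$, as required. ∎

## 4. Proof of Theorem 1

The limit $Y$ is a compact geodesic space of diameter at most $D$. Give each covering $p:Z\to Y$ the lifted length metric. Then $p$ is $1$-Lipschitz and, given $z\in Z$, every $y\in Y$ has a lift at distance $d(p(z),y)$ from $z$. By the Lebesgue number lemma, sufficiently short loops in $Y$ have only closed lifts. So we may fix $\lambda(Z)\in(0,1]$ such that distinct points of any fibre are at least $8\lambda(Z)$ apart.

We first transfer coverings from $Y$ to nearby manifolds. This uses no curvature assumption.

**Lemma 6.** *Let $p:Z\to Y$ be a covering, let $\lambda=\lambda(Z)$, and let $M$ be a closed Riemannian manifold with $d_{GH}(M,Y)<\lambda/20$. There is a Riemannian covering $\widehat M\to M$ each of whose fibres is in bijection with a fibre of $Z$, in such a way that*
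$$\lambda\le d_{\widehat M}\le3\,d_Z\quad\text{on pairs of distinct points.}$$
*If $Z$ is regular with deck group $G$, then $\pi_1(M)$ surjects onto $G$.*

*Proof.* Choose a map $\phi:M\to Y$, not necessarily continuous, that changes distances by at most $\lambda/10$ and has $\lambda/10$-dense image. Consider the set
$$\widehat M=\{(m,z)\in M\times Z:\phi(m)=p(z)\}.$$
For $(m,z)\in\widehat M$ define the *sheet*
$$S(m,z)=\{(m',z')\in\widehat M: d(m,m')<\lambda,\ d(z,z')<2\lambda\}.$$
It projects bijectively onto $B(m,\lambda)$, and for fixed $m$ these sheets partition the preimage of $B(m,\lambda)$. If two sheets meet, all their $Z$-coordinates are less than $8\lambda$ apart, so they agree over the intersection of their projections. Taking the sheets as charts therefore makes $\widehat M$ a Riemannian covering of $M$, whose connectedness we check next. The balls $B(m,\lambda)$ are evenly covered, which gives the lower bound.

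Let $z\ne z'$ lie over $\phi(m)$. Since $d(z,z')\ge8\lambda$, we can join them by a chain $w_0,\dots,w_q$ with steps at most $\lambda/2$ and $q\le3d(z,z')/\lambda$. Choose $(m_j,z_j)\in\widehat M$ with $d(z_j,w_j)\le\lambda/10$, starting at $(m,z)$ and ending at $(m,z')$. Then $d(z_j,z_{j+1})\le0.7\lambda$ and $d(m_j,m_{j+1})\le0.8\lambda$. So each point lies in the sheet of the previous one and is joined to it by a path of length less than $\lambda$. This proves the upper bound and shows that $\widehat M$ is connected.

If $Z$ is regular, then $g(m,z)=(m,gz)$ defines an action of $G$ by deck transformations that is simply transitive on fibres. Thus $\widehat M$ is regular with deck group $G$, and $G$ is a quotient of $\pi_1(M)$. ∎

Fix $y_0\in Y$ and put $R=2D+1$. For a covering $Z$ and a point $z$ over $y_0$, let $F(Z,z)$ be the set of endpoints of the lifts from $z$ of loops at $y_0$ of length at most $R$.

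**Step 1: the cardinalities $\#F(Z,z)$ are uniformly bounded.** Suppose not. Given $\delta>0$, choose $(Z,z)$ with
$$\#F(Z,z)>Q(6(R+D),\delta).$$
Lifting geodesics from $y_0$ shows that every fibre of $Z$ contains a set of this cardinality with diameter at most $2(R+D)$. For large $i$, Lemma 6 gives a covering $\widehat M_i\to M_i$. By (2), its fibre over any $m\in M_i$ contains distinct points $\hat m,\hat m'$ at distance less than $\delta$.

A shortest loop at $m$ whose lift from $\hat m$ is not closed therefore has length in $[\lambda(Z),\delta]$. This length is a loop scale, because the classes with closed lift from $\hat m$ form a subgroup that contains all shorter loops. We have shown:

> For every $\delta>0$ there is $\lambda>0$ such that, for all large $i$, every point of the universal cover of $M_i$ has a loop scale in $[\lambda,\delta]$.

Put $\lambda_0=1$. For $j=1,\dots,N$, let $\lambda_j$ be the number this statement gives for $\delta=\varepsilon\lambda_{j-1}$. Fix one $i$ large enough for all $N$ choices. In the universal cover of $M_i$, any pair $(x_0,4\varepsilon\lambda_0)$ is $0$-good. Lemma 5 then successively produces $j$-good pairs $(x_j,4\varepsilon\lambda_j)$ for $j=1,\dots,N$. This is a contradiction, since no pair is $N$-good.

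**Step 2: the fibres of all coverings are uniformly separated.** Choose $(Z,z)$ maximizing $\#F(Z,z)$, and put $\lambda=\lambda(Z)$. We claim that in every covering $W\to Y$, distinct points of a fibre are at least $\lambda$ apart.

Otherwise some loop of length less than $\lambda$ has a non-closed lift to $W$, although all its lifts to $Z$ are closed. Conjugate it by a minimizing geodesic from $y_0$. This gives a loop at $y_0$ of length at most $R$ that lifts to a loop at $z$, and to a path in $W$ from some $w$ to some $w'\ne w$.

Let $Z'$ be the component of $(z,w)$ in the fibre product $Z\times_YW$. It is a covering of $Y$. The projection to $Z$ maps $F(Z',(z,w))$ onto $F(Z,z)$ and identifies the two elements $(z,w)$ and $(z,w')$. This contradicts maximality.

**Step 3: conclusion.** By Step 2, in every covering the preimage of a ball $B(y,\lambda/2)$ is the disjoint union of the balls of radius $\lambda/2$ about the lifts of $y$. Any lift of a loop in $B(y,\lambda/2)$ stays in one of these balls. Its endpoints are less than $\lambda$ apart, so it is closed.

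Let $\Lambda\subset\pi_1(Y,y_0)$ be the normal subgroup generated by loops in $\lambda/2$-balls, joined to $y_0$ by arbitrary paths. We have just shown that $\Lambda$ lies in the image of the fundamental group of every covering.

For any open cover of a connected, locally path connected space, the subgroup defined in this way is the image of the fundamental group of some covering [Sp, Chapter 2, §5]. Let $\widetilde Y$ be the covering corresponding to $\Lambda$. By the lifting criterion it factors through every covering of $Y$, so it is universal. It is regular because $\Lambda$ is normal. Lemma 6 therefore gives a surjection $\pi_1(M_i)\to\bar\pi_1(Y)$ whenever $d_{GH}(M_i,Y)<\lambda(\widetilde Y)/20$. ∎

## 5. Proof of Theorem 2

Let $\Gamma_x(r)$ be the subgroup generated by the elements moving $x$ by at most $r$. The chain argument in Lemma 5 shows that $\Gamma=\Gamma_x(2D+1)$. For $r\le R$, take a maximal $r$-separated set of orbit points within distance $R$ of $x$. By (2), this shows that $\Gamma_x(R)$ is generated by $\Gamma_x(r)$ and at most $Q(2R,r)$ further elements.

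Start with any $x_0$ and $\ell_0=1$. Suppose $(x_j,4\varepsilon\ell_j)$ is $j$-good, and put $\Gamma_j=\Gamma_{x_j}(\varepsilon\ell_j)$. Stop if $\Gamma_j$ is trivial. Otherwise let $\ell_{j+1}\le\varepsilon\ell_j$ be the least number with $\Gamma_{x_j}(\ell_{j+1})=\Gamma_j$. It is a loop scale at $x_j$. Lemma 5 gives a $(j+1)$-good pair $(x_{j+1},4\varepsilon\ell_{j+1})$ with $d(x_j,x_{j+1})<2\ell_{j+1}$. Hence
$$\Gamma_j\subset\Gamma_{x_{j+1}}(5\ell_{j+1}),$$
and the right side is generated by $\Gamma_{j+1}$ and at most $Q(10,\varepsilon)$ further elements.

The process stops before $j=N$. So $\Gamma$ is generated by at most
$$Q(4D+2,\varepsilon)+N\,Q(10,\varepsilon)$$
elements. Each constant $C$ in Sections 2 and 3 is bounded by a product of a fixed number of factors. These are polynomials in $n$ or comparison constants for bounded radii with bounded ratios. Thus $C_1$ and $1/\tau$, and hence $1/\varepsilon$, are at most $e^{O(n)}$. The stated bound now follows from (2). ∎
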